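\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\newcommand{\bb}{\overline\square}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Supersymmetry and the spectrum of the Laplacian\\ on Sasakian and Vaisman manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

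\begin{document}
\maketitle

\begin{abstract}
Classical theorems, reproved by Ornea and Verbitsky, describe the kernel of the Hodge Laplacian on compact Sasakian and Vaisman manifolds. We describe the whole operator. On every complete Sasakian or Vaisman manifold, in every degree, and with coefficients in any flat unitary bundle, we diagonalize the Hodge Laplacian in terms of the Kohn Laplacian and the Reeb and Lee fields. On Vaisman manifolds we also diagonalize the Dolbeault Laplacian, which gives a substitute for the identity $\Delta=2\Delta_{\db}$. We deduce an optimal eigenvalue bound and an exact trace formula. In the last section we show that, on every compact Sasakian manifold, the contact and Ray--Singer torsions differ by an explicit product of factorials.
\end{abstract}

\tableofcontents

\section{Introduction}

On a K\"ahler manifold the Laplacian is central in the supersymmetry algebra, so the Hodge and Lefschetz decompositions hold on each eigenspace. On a Sasakian manifold it commutes neither with the Lefschetz operators nor with the bigrading. Its kernel still has a simple description, due to Tachibana \cite{Ta}, and to Kashiwada and Sato in the Vaisman case (see \cite{Ka,OV}). Ornea and Verbitsky \cite{OV} gave a conceptual proof of these theorems for compact manifolds, and computed a Lie superalgebra of horizontal operators. They pointed out that it contains neither $d$ nor $\Delta$, and that the algebra obtained by adjoining them is hard to control.

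Here we pass from the kernel to the entire spectrum, and from compact to complete manifolds. We leave the superalgebra as it is and decompose the space of forms into its finite-dimensional representations. On each of them $\Delta$ can be diagonalized by hand.

The answer is as follows (Theorem \ref{main}). Let $Q$ be a complete Sasakian manifold of dimension $2n+1$, with Reeb field $\xi$ and Kohn Laplacian $\bb$, and put $\tau=-i\Lie_\xi$. Let $V^k$ be the space of primitive horizontal $k$-forms in $L^2$ killed by $\partial^*$ and $\db^*$. Then $\Delta$ on coexact $(n-r)$-forms is an explicit finite direct sum of operators
\[
(S+\epsilon)^2-r^2,\qquad S=\sqrt{2\bb+(n-k+\tau)^2},\qquad \epsilon\in\{0,\pm1\},
\]
acting on spectral subspaces of the $V^k$. Tachibana's theorem is the part of this statement which concerns the eigenvalue $0$.

On a Vaisman manifold the same computation also gives
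\[
2\Delta_{\db}=U(\Delta-2R\tau)U^{-1},
\]
where $U$ is unitary and $R$ is an operator with spectrum in $\{-n,\dots,n\}$ which commutes with $\Delta$ (Theorem \ref{vaisman}, Corollary \ref{dolb}).

For compact $Q$, most of the spectrum cancels in a suitable alternating sum. We use this to prove (Theorem \ref{torsion}) that the contact torsion $T_\E$ and the Ray--Singer torsion $T_{RS}$ satisfy
\[
T_\E=T_{RS}\prod_{k=0}^n\big((n-k)!\big)^{(-1)^kb_k}.
\]

\subsection{Eigenforms in Sasakian geometry}

The closest earlier result is due to M\"uller, Peloso and Ricci \cite{MPR}, who diagonalized the Hodge Laplacian of the Heisenberg group. The spaces $V^k$ and the plan of generating all forms from them come from their work, and Lemma \ref{shift} is a version of their conjugation formula for $d\eta\wedge$. Their analysis relies on the Fourier transform of the group. Ours uses only the commutation relations and completeness.

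On Sasaki--Einstein manifolds of dimensions 5 and 7, Eager, Schmude and Tachikawa \cite{EST,ES} built Kaluza--Klein multiplets of eigenforms and related the short ones to Kohn--Rossi cohomology. We borrow their terminology. Schmude \cite{Sc} expressed $\Delta$ through $\bb$ on Sasaki--Einstein manifolds. He deduced a lower bound for special classes of forms, on which a mixed term in his formula vanishes.

Recently Habib, Richardson and Wolak \cite{HRW} proved such a formula on all Sasakian manifolds. They obtained eigenvalue estimates, and constructed eigenforms of even degree out of eigenfunctions. Their eigenvalues $\Theta_0,\Theta_\pm$ belong to the case $k=0$ of Theorem \ref{main}. Dolbeault harmonic forms on compact Vaisman manifolds were described by Tsukada \cite{Ts}.

Contact torsion was introduced by Rumin and Seshadri \cite{RS}, who identified it with Ray--Singer torsion on Sasakian 3-manifolds with a Reeb circle action. Kitaoka \cite{Ki1} proved the formula above for lens spaces. Albin and Quan \cite{AQ} showed that in general the logarithms of the two torsions differ by the integral of a local invariant. Kitaoka \cite{Ki2} and Rumin \cite{Ru} reduced the contact torsion to the action of the Reeb field. It was evaluated for circle actions in \cite{Ru} and for symmetric contact manifolds in \cite{He}. Our comparison needs no assumption on the dimension, the Reeb flow or the cohomology.

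\subsection{Structure of this paper}

\begin{itemize}
\item Section \ref{sec:rel} fixes the supersymmetry relations and introduces a family of differentials which joins $d$ to the Dolbeault differential.
\item Section \ref{sec:mult} is linear algebra: it diagonalizes the Laplacians of this family on one multiplet.
\item Section \ref{sec:L2} decomposes the $L^2$-forms on a complete manifold into multiplets.
\item Sections \ref{sec:sas} and \ref{sec:vai} contain the main theorems, for Sasakian and Vaisman manifolds respectively.
\item Section \ref{sec:tor} deals with the trace formula and analytic torsion.
\end{itemize}

\section{Supersymmetry on Sasakian and Vaisman manifolds}\label{sec:rel}

\subsection{The horizontal operators}

We refer to \cite{BG,OV2} for background. Throughout, $n\geq1$ and $X$ is a manifold of one of the following two kinds.

A {\bf Sasakian manifold} $(Q,g)$ of dimension $2n+1$ has a K\"ahler cone $(Q\times\R,e^{2t}(g+dt^2))$. Its Reeb field $\xi=I\partial_t$ is a unit Killing field with dual form $\eta$. The form $\omega=\frac12d\eta$ is the K\"ahler form of the local leaf spaces of $\xi$.

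A {\bf Vaisman manifold} of complex dimension $n+1$ is always scaled so that its parallel Lee form has length $2$. It is then locally $(Q\times\R,g+dt^2)$, with the complex structure of the cone. The unit parallel form $\theta=dt$ and the tensors $\xi,\eta,\omega$ are globally defined.

All forms take values in a fixed flat unitary bundle $E$. Put
\[
\tau=-i\Lie_\xi,\qquad \sigma=-i\Lie_{\theta^\sharp},\qquad e=\eta\wedge,\qquad \iota=e^*,
\]
with $\sigma=0$ in the Sasakian case. Let $\Omega$ be the space of all forms in the Sasakian case, and of forms killed by contraction with $\theta^\sharp$ in the Vaisman case. A form in $\Omega$ is {\bf horizontal} if it is killed by $\iota$.

On horizontal forms, the horizontal part of $d$ is the sum $\partial+\db$ of its components of types $(1,0)$ and $(0,1)$. We also have $L=\omega\wedge$, $\Lambda=L^*$ and $H=[L,\Lambda]$, which equals $k-n$ on horizontal $k$-forms. We extend these operators to all forms so that they supercommute with $e$ and $\theta\wedge$. Then
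\begin{equation}\label{d}
d=\partial+\db+i\tau e+2L\iota+i\sigma\,\theta\wedge .
\end{equation}
Finally, put
\[
\square=\{\partial,\partial^*\},\qquad \bb=\{\db,\db^*\},\qquad P=\square+\bb+\tau^2 .
\]

The next claim gives the relations of \cite[Section 9]{OV} in our normalization. We prove it because the constants matter.

\begin{claim}\label{rel}
The operators $L,\Lambda,H$ form an $\mathfrak{sl}(2)$-triple, $[H,\partial]=\partial$, $[H,\db]=\db$, and $\tau,\sigma$ are central. The operators $e,\iota$ satisfy $e^2=0$, $\{e,\iota\}=1$, and supercommute with the horizontal operators. Moreover,
\begin{gather*}
\partial^2=\db^2=0,\qquad \{\partial,\db\}=-2i\tau L,\qquad [L,\partial]=[L,\db]=0,\\
[\Lambda,\partial]=i\db^*,\qquad [\Lambda,\db]=-i\partial^*,\qquad \{\partial,\db^*\}=0,\qquad \bb-\square=2\tau H,\\
[P,\partial]=2\tau\partial,\qquad [P,\db]=-2\tau\db,\qquad [P,L]=0 .
\end{gather*}
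\end{claim}

\begin{proof}
Only the displayed relations need proof, and it suffices to treat the Sasakian case. Locally, $Q$ is the product of a K\"ahler manifold $U$ and an interval with coordinate $\phi$, and $\eta=d\phi+A$ with $dA=2\omega$. A differential operator on horizontal forms is determined by its values on the forms $e^{iq\phi}\beta$, with $q\in\R$ and $\beta$ a form on $U$.

On such forms $\partial+\db$ acts as the unitary connection $d-iqA$, with curvature $-2iq\omega$, and its adjoint acts as the adjoint of this connection. So the first two lines are the standard identities for a Hermitian holomorphic line bundle on a K\"ahler manifold \cite[Chapter VII, \S1]{De}. The third follows from
\[
P=2\square+2\tau H+\tau^2=2\bb-2\tau H+\tau^2
\]
and $[\square,L]=-i\{\partial,\db\}=-2\tau L$.
\end{proof}

\subsection{A family of differentials}

For $h\in[0,1]$ put $x=\sqrt{1-h}$, $y=\sqrt{1+h}$, $c=ixy\tau$, and
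\[
\delta=x\partial+y\db,\qquad \gamma=[L,\delta^*]=i(x\db-y\partial),\qquad D=D_h=\delta+ce+2L\iota .
\]
Let $\Delta_h=\{D,D^*\}$. On a Sasakian manifold $D_0=d$. We shall see that $D_1$ governs the Dolbeault differential of a Vaisman manifold.

\begin{claim}\label{family}
We have $\delta^2=\gamma^2=-2cL$ and
\[
D^2=0,\quad [D,L]=0,\quad \{D,e\}=2L,\quad \{D,\iota\}=c,\quad \{D,\gamma\}=-4h\tau L .
\]
With $P_h=P+2h\tau H-h^2\tau^2$, we also have
\begin{gather}
\Delta_h=P_h+4(L\Lambda\,\iota e+\Lambda L\,e\iota)-2(\gamma\iota+e\gamma^*),\label{lap}\\
[P_h,\gamma]=4h\tau\gamma-2c\delta .\label{Pgamma}
\end{gather}
\end{claim}

\begin{proof}
The first relations follow at once from Claim \ref{rel}; note that $\{D,\gamma\}=\{\delta,\gamma\}=i(x^2-y^2)\{\partial,\db\}$.

Next, $D^*=\delta^*-c\iota+2\Lambda e$. The non-zero terms of $\{D,D^*\}$ are
\[
\{\delta,\delta^*\}-c^2=x^2\square+y^2\bb+x^2y^2\tau^2=P_h,
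\]
the term $4\{L\iota,\Lambda e\}$, the term $2\{L\iota,\delta^*\}=-2\gamma\iota$, and the adjoint of the last one. This gives \eqref{lap}. Finally, $[P,\gamma]=-2i\tau(x\db+y\partial)$ and $x\db+y\partial=xy\delta+ih\gamma$, which gives \eqref{Pgamma}.
\end{proof}

\begin{lemma}\label{shift}
If $\beta\in\Omega$ has degree $n-r+1$ and $D\beta=0$, then
\[
\Delta_hL\beta=L\big(\Delta_h+4(r+h\tau-1)\big)\beta .
\]
In particular, if $\beta$ has eigenvalue $N^2-(r+h\tau)^2$, then $L\beta$ has eigenvalue $N^2-(r-2+h\tau)^2$, with the same $N$.
\end{lemma}

\begin{proof}
We have $[\Delta_h,L]\beta=D[D^*,L]\beta$ and $[D^*,L]=-\gamma-2He$. Now use $D\gamma\beta=-4h\tau L\beta$, $He\beta=(1-r)e\beta$ and $De\beta=2L\beta$.
\end{proof}

\section{The Laplacian on a multiplet}\label{sec:mult}

\subsection{Harmonic, short and long multiplets}

\begin{definition}
A {\bf multiplet} is a finite-dimensional Hermitian space $M$ with operators $\partial,\db,L,e$, their adjoints, $H$, and a real scalar $\tau$, subject to the relations of Claim \ref{rel}. We require $M$ to be generated by a unit vector $u$ which is killed by $\partial^*,\db^*,\Lambda,\iota$ and is an eigenvector of $H$ and $P$.
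\end{definition}

Write $Hu=-mu$, where $m\geq0$ is an integer, and $Pu=(s^2-m^2)u$ with $s\geq0$. We grade $M$ by giving $u$ the degree $k=n-m$. Claim \ref{family} and Lemma \ref{shift} hold on $M$, since they follow from the relations. We have $\square u=au$ and $\bb u=bu$, where
\begin{equation}\label{ab}
2a=s^2-(m-\tau)^2,\qquad 2b=s^2-(m+\tau)^2,\qquad a-b=2m\tau .
\end{equation}
Since $a,b\geq0$, we get $s\geq m+|\tau|$. We say that $M$ is
\begin{itemize}
\item {\bf harmonic}, or of type $0$, if $s=m$ (and hence $\tau=0$);
\item {\bf short}, or of type $1$, if $s=m+|\tau|$ and $\tau\neq0$;
\item {\bf long}, or of type $2$, if $s>m+|\tau|$.
\end{itemize}

Let $M_H=\ker\iota$, so that $M=M_H\oplus eM_H$.

\begin{claim}\label{dims}
The space $M_H$ lies in degrees $k,\dots,k+2m$. Its dimensions in these degrees are
\[
1,0,1,\dots,0,1\ \text{ (harmonic)},\quad 1,1,\dots,1\ \text{ (short)},\quad 1,2,\dots,2,1\ \text{ (long)}.
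\]
A long multiplet has $m\geq1$.
\end{claim}

\begin{proof}
Moving $\partial^*,\db^*,\Lambda,\iota$ to the right, we see that $u,\partial u,\db u,\partial\db u$ span $M_H$ over $\C[L]$. The vectors $\partial u,\db u$ are primitive and orthogonal, with squared norms $a,b$. If $m=0$, they are primitive of positive weight and so vanish. Then $M_H=\C u$ and $s=|\tau|$.

Let $m\geq1$. By \eqref{ab}, the type of $M$ is the number of non-zero elements among $a,b$. Since $\Lambda\partial\db u=ibu$ and $\Lambda Lu=mu$, the vector
\[
w=\partial\db u-\frac{ib}{m}Lu
\]
is primitive. From $\partial^*\db u=0$ and $\square\db=\db(\square-2\tau)$ we get $\|\partial\db u\|^2=(a-2\tau)b$. Hence
\begin{equation}\label{w}
\|w\|^2=(a-2\tau)b-\frac{b^2}{m}=\frac{m-1}{m}\,ab .
\end{equation}
Those of $u,\partial u,\db u,w$ which are non-zero generate orthogonal $\mathfrak{sl}(2)$-modules, of dimensions $m+1$, $m$, $m$, $m-1$ respectively. The claim follows.
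\end{proof}

\subsection{The eigenvalues}

For an integer $r$ with $|r|\leq m$, define a list $I_j(m,r)$ by the table
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{type } j& m-r\ \text{even} & m-r\ \text{odd}\\ \hline
0 & \text{empty} & +1\\
1 & 0 & +1\\
2 & 0\ \ (\text{twice if }|r|<m) & +1,\ -1
\end{array}
\end{equation}
For $|r|>m$ the list is empty.

\begin{proposition}\label{eig}
Let $M$ be a multiplet of type $j$ and let $h\in[0,1]$. Each $r$ and each entry $\epsilon$ of $I_j(m,r)$ give the eigenvalue
\begin{equation}\label{value}
(s+\epsilon)^2-(r+h\tau)^2
\end{equation}
of $\Delta_h$, once in degree $n-r$ and once in degree $n-r+1$. If $j=0$, there is also the eigenvalue $0$, on $u$ and on $eL^mu$. This lists all eigenvalues, with multiplicities.

For $h<1$ the numbers \eqref{value} are positive. They are the eigenvalues on $\im D^*$ in degree $n-r$, and on $\im D$ in degree $n-r+1$.
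\end{proposition}

\begin{proof}
The matrix $\Delta_h$ depends continuously on $h$, so we may assume $h<1$. The map $D:\im D^*\to\im D$ is an isomorphism commuting with $\Delta_h$. It is therefore enough to find the cohomology of $D$ and the eigenvalues on $\im D$.

\medskip\noindent{\bf Step 1: Generators of $\im D$.} For $v\in M_H$, apply $D$ to the identities $Dv=\delta v+cev$ and $Dev=2Lv-e\delta v$. This gives
\begin{equation}\label{red}
D\delta v=-c\,Dev,\qquad De\delta v=2L\,Dv .
\end{equation}
The operators $\delta,\gamma$ have the same span as $\partial,\db$, and $\delta\gamma-2i\partial\db$ is a multiple of $L$. So $u,\delta u,\gamma u,\delta\gamma u$ span $M_H$ over $\C[L]$. Applying \eqref{red} to $v=u$ and $v=\gamma u$, we find that $\im D$ is spanned over $\C[L]$ by
\[
Du,\qquad Deu,\qquad D\gamma u,\qquad De\gamma u .
\]

\medskip\noindent{\bf Step 2: The action of $\Delta_h$ on the generators.} Put $\rho=m+h\tau$ and $\lambda=s^2-\rho^2$, so that $P_hu=\lambda u$. We have
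\[
\Lambda\gamma u=0,\qquad \Lambda L\gamma u=(m-1)\gamma u,\qquad \gamma^*\gamma u=(y^2a+x^2b)u .
\]
Then \eqref{lap} and \eqref{Pgamma} give
\begin{align*}
\Delta_hu&=\lambda u,\\
\Delta_h\,eu&=(\lambda+4m)\,eu-2\gamma u,\\
\Delta_h\,\gamma u&=(\lambda+4h\tau)\,\gamma u-2c\,\delta u-2(y^2a+x^2b)\,eu,\\
\Delta_h\,e\gamma u&=(\lambda+4\rho-4)\,e\gamma u+2c\,Deu .
\end{align*}
Apply $D$ to these four identities. The first and the last show that $Du$ has eigenvalue $s^2-\rho^2$ and $De\gamma u$ has eigenvalue $s^2-(\rho-2)^2$.

By \eqref{ab}, $y^2a+x^2b-c^2=s^2-(m-h\tau)^2$. Using \eqref{red}, the other two identities become
\begin{equation}\label{matrix}
\begin{aligned}
\Delta_h\,Deu&=(\lambda+4m)\,Deu-2\,D\gamma u,\\
\Delta_h\,D\gamma u&=-2\big(s^2-(m-h\tau)^2\big)\,Deu+(\lambda+4h\tau)\,D\gamma u .
\end{aligned}
\end{equation}
The eigenvalues of this $2\times2$ matrix are
\[
\lambda+2\rho\pm2s=(s\pm1)^2-(\rho-1)^2 .
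\]

If $M$ is not long, only the plus sign occurs. Indeed, for $\tau>0$ we have $\db u=0$, so $\gamma u=-i(y/x)\delta u$. For $\tau<0$ we have $\partial u=0$, so $\gamma u=i(x/y)\delta u$. For $\tau=0$ we have $\gamma u=0$. In all three cases \eqref{red} gives $D\gamma u=-(|\tau|+h\tau)Deu$. The first line of \eqref{matrix} then reads $\Delta_hDeu=(\lambda+2\rho+2s)Deu$.

\medskip\noindent{\bf Step 3: Multiplicities.} Consider $\im D$ in degree $n-r+1$. By Step 1, Step 2 and Lemma \ref{shift}, its eigenvalues have the form \eqref{value}. If $m-r$ is even, then $\epsilon=0$. If $m-r$ is odd, this space is spanned by $L^lDeu$ and $L^lD\gamma u$, with $2l=m-r-1$. In that case both signs $\epsilon=\pm1$ occur when the space has dimension $2$, and only $\epsilon=1$ can occur when $M$ is not long. It remains to count dimensions.

If $M$ is harmonic, it has the basis $L^lu$, $eL^lu$ with $0\leq l\leq m$. Here $DL^lu=0$ and $DeL^lu=2L^{l+1}u$. This gives the first row of \eqref{table}, and the harmonic vectors are $u$ and $eL^mu$.

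Otherwise $(M,D)$ is acyclic. For $\tau\neq0$ this follows from $\{D,\iota\}=c\neq0$. For $\tau=0$, the operator $P$ is the scalar $s^2-m^2>0$. Then $\{D,\delta^*\}=P-2\gamma\iota$ is invertible, because $(\gamma\iota)^2=0$, and acyclicity follows again.

Since $\dim M^p=\dim M_H^p+\dim M_H^{p-1}$, induction on $p$ gives $\dim DM^p=\dim M_H^p$. Claim \ref{dims} now yields the other two rows of \eqref{table}.
\end{proof}

\section{Multiplets on complete manifolds}\label{sec:L2}

Let $X$ be complete and put $\hat P=P+\sigma^2$. For $0\leq k\leq n$, let $V^k$ be the space of horizontal $L^2$-forms of degree $k$ which satisfy
\[
\Lambda v=\partial^*v=\db^*v=0
\]
in the sense of distributions. On $V^k$ we write $m=n-k$ and
\[
S=\sqrt{P+m^2}=\sqrt{2\bb+(m+\tau)^2}.
\]
The first part of the next proposition justifies this definition. When $X$ is compact, the direct integral below is a Hilbert sum.

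\begin{proposition}\label{integral}
\begin{enumerate}
\item[(i)] The operators $\hat P,\tau,\sigma$ are self-adjoint on $L^2\Omega$, commute strongly, and are reduced by each $V^k$. By the spectral theorem, we may write $V^k=L^2(Y_k,\mu_k)$ so that they act by multiplication.
\item[(ii)] There is a degree-preserving unitary isomorphism
\[
L^2\Omega\cong\bigoplus_{k=0}^n\int_{Y_k}^\oplus M_p\,d\mu_k(p),
\]
where $M_p$ is a multiplet with parameters $m=n-k$, $s=S(p)$ and $\tau(p)$. A form $v\in V^k$ corresponds to the section $v(p)u_p$. The operators of Claim \ref{rel} act fibrewise on a core of $\hat P$.
\item[(iii)] The operator $\Delta_h+h^2\tau^2+\sigma^2$ is essentially self-adjoint on smooth compactly supported forms, and its closure acts fibrewise.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: Self-adjointness.} The operator $\hat P$ is elliptic and equals $\sum A^*A$, where $A$ runs through $\partial,\partial^*,\db,\db^*,\tau,\sigma$. These operators have bounded symbols. For a smooth form $v$ and a real cut-off function $\chi$,
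\[
\operatorname{Re}\langle\hat Pv,\chi^2v\rangle=\sum_A\big(\|A(\chi v)\|^2-\|[A,\chi]v\|^2\big).
\]
By completeness we may let $\chi\to1$ with $\sup|d\chi|\to0$. It follows that $(\hat P+1)v=0$ has no non-zero $L^2$ solution.

Thus $\hat P$ is essentially self-adjoint, with domain $\{v\in L^2:\hat Pv\in L^2\}$. On this domain $\sum\|Av\|^2=\langle\hat Pv,v\rangle$, and formal adjoints are adjoints. The flows of $\xi$ and $\theta^\sharp$ are complete, act unitarily, and commute with each other and with $\hat P$. Hence $\hat P,\tau,\sigma$ commute strongly.

\medskip\noindent{\bf Step 2: An invariant domain.} Let $\B_C$ be the spectral subspace of $\hat P$ for $[0,C]$, and let $\B=\bigcup_C\B_C$. Its elements are smooth. For $v\in\B_C$ we have $\hat P^l\partial v=\partial(\hat P+2\tau)^lv$, and so
\[
\|\hat P^l\partial v\|\leq\sqrt C\,(C+2\sqrt C)^l\|v\|\qquad\text{for all }l .
\]
Therefore $\partial$ is a bounded map $\B_C\to\B_{C+2\sqrt C}$. It intertwines bounded self-adjoint operators, so
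\begin{equation}\label{borel}
f(\hat P,\tau,\sigma)\,\partial=\partial\,f(\hat P+2\tau,\tau,\sigma)\quad\text{on }\B
\end{equation}
for every bounded Borel function $f$. The same argument applies to the other operators of Claim \ref{rel}, with the appropriate shifts.

Both $\B$ and the compactly supported forms are cores of $\hat P$. Hence $\bigoplus V^k$ is the orthogonal complement of $\partial\B+\db\B+L\B+e\B$. By \eqref{borel} it is invariant under all $f(\hat P,\tau,\sigma)$. This proves (i).

\medskip\noindent{\bf Step 3: The fibres.} Let $\A$ be the algebra of operators on $\B$ generated by $\tau,\partial,\db,L,e$ and their adjoints. By Claim \ref{rel}, each $A\in\A$ is a polynomial in $H,\tau,P$, plus terms which begin with one of $\partial,\db,L,e$ or end with one of their adjoints. So the spaces $\A(V^k\cap\B)$ are mutually orthogonal. Moreover, for $v,v'\in V^k\cap\B$,
\[
\langle Av,v'\rangle=\int_{Y_k}G_A\,v\,\overline{v'}\,d\mu_k ,
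\]
where the function $G_A$ is a polynomial in $\tau$ and $P$.

The algebra $\A$ has countable dimension. Hence, for almost every $p$, the form $(A,B)\mapsto G_{B^*A}(p)$ is a positive semi-definite Hermitian form on $\A$. Its null space is a left ideal. Let $M_p$ be the quotient, and $u_p$ the class of $1$.

The vector $u_p$ is killed by $\partial^*,\db^*,\Lambda,\iota$, and is an eigenvector of $H,\tau,P$ with eigenvalues $-m,\tau(p),P(p)$. Since $L^{n+1}=0$, the space $M_p$ is finite-dimensional, and so it is a multiplet. The map $Av\mapsto(v(p)Au_p)_p$ is an isometry from $\A(V^k\cap\B)$ onto a dense subspace of $\int^\oplus M_p$.

\medskip\noindent{\bf Step 4: Nothing is missed.} Put $\B'=\sum_k\A(V^k\cap\B)$ and let $K$ be its orthogonal complement. By \eqref{borel}, both spaces are invariant under bounded functions of $\hat P$. Thus $K\cap\B$ is dense in $K$. It is also graded and $\A$-invariant. A non-zero element of lowest degree in $K\cap\B$ would lie in some $V^k$, which is absurd. So $K=0$. The space $\B'$ is dense and invariant under $e^{it\hat P}$, hence it is a core of $\hat P$. This proves (ii).

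By \eqref{lap}, the operator in (iii) differs from $\hat P$ by a symmetric operator bounded relative to $(\hat P+1)^{1/2}$. By the Kato--Rellich theorem, it is self-adjoint on the domain of $\hat P$ and has the same cores. The direct integral of the corresponding matrices is self-adjoint and agrees with it on $\B'$. So the two operators coincide.
\end{proof}

In particular, $S\geq m+|\tau|$ on $V^k$. We write
\[
V^k=V_0^k\oplus V_1^k\oplus V_2^k,
\]
where $V_j^k$ is the spectral subspace on which the multiplets have type $j$. Thus $S=m$ on $V_0^k$; on $V_1^k$ we have $S=m+|\tau|$ and $\tau\neq0$; and $S>m+|\tau|$ on $V_2^k$.

\section{Hodge theory on Sasakian manifolds}\label{sec:sas}

\subsection{The spectral decomposition}

\begin{theorem}\label{main}
Let $Q$ be a complete Sasakian manifold of dimension $2n+1$, and let $\Delta$ be the Hodge Laplacian on $L^2$-forms with values in a flat unitary bundle.
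\begin{enumerate}
\item[(i)] For $|r|\leq n$, the restriction of $\Delta$ to the closure of $\im d^*$ in degree $n-r$ is unitarily equivalent to
\[
\bigoplus_{k=0}^{n}\ \bigoplus_{j=0}^{2}\ \bigoplus_{\epsilon\in I_j(n-k,r)}\Big((S+\epsilon)^2-r^2\Big)\Big|_{V_j^k},
\]
with the lists $I_j$ given by \eqref{table}. So is its restriction to the closure of $\im d$ in degree $n-r+1$. Both equivalences commute with $\tau$.
\item[(ii)] For $k\leq n$, the $L^2$ harmonic $k$-forms are the elements of $V_0^k$, that is, the basic, primitive, transversally harmonic $L^2$-forms. The $L^2$ harmonic forms of degree $2n+1-k$ are the elements of $\eta\wedge\omega^{n-k}\wedge V_0^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{integral} with $h=0$. The operators $d,d^*$ are continuous in the graph norm of $\hat P$. Hence the closures of their images are $\int^\oplus dM_p$ and $\int^\oplus d^*M_p$. A measurable family of Hermitian matrices has a measurable orthonormal eigenbasis, so Proposition \ref{eig} gives (i).

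The kernel of $\Delta$ is the direct integral of the kernels in the fibres, which Proposition \ref{eig} also describes. Finally, $S=m$ on $V^k$ means $P=0$. Equivalently, the form is killed by $\tau,\partial,\db$ as well as by $\partial^*,\db^*$. This gives (ii).
\end{proof}

For compact $Q$, part (ii) is the theorem of Tachibana reproved in \cite{OV}.

\begin{remark}\label{KR}
Let $v$ be a horizontal $L^2$-form with $\bb v=0$ and $\tau v=qv$, where $q>0$. Then $\bb\Lambda v=-2q\Lambda v$. Hence $\Lambda v=0$ and $\partial^*v=i[\Lambda,\db]v=0$. So for compact $Q$, the space $V_1^k$ is the Hilbert sum of the Kohn--Rossi harmonic $k$-forms of positive weight and the $\partial$-harmonic $k$-forms of negative weight.
\end{remark}

\begin{example}
On the round $S^3$, the operator $S$ equals $l+1$ on spherical harmonics of degree $l$. Take $r=0$ and $l\geq2$. The eigenvalue $l^2$ has multiplicity $(l-1)^2$ from $k=0$, $\epsilon=1$. It has multiplicity $l^2-1$ from $V_2^0$, $\epsilon=-1$, and $2(l-1)$ from $V_1^1$. The total is $2(l^2-1)$, the classical multiplicity on coexact $1$-forms.
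\end{example}

\subsection{Consequences for the eigenvalues}

The following corollary extends the bound of \cite{Sc} to all coexact forms on all complete Sasakian manifolds.

\begin{corollary}\label{bound}
On coexact $(n-r)$-forms and on exact $(n-r+1)$-forms,
\[
\Delta\geq\tau^2+2|r|\,|\tau| .
\]
For $r\geq0$, the coexact forms which give equality are exactly the elements of $V_1^{n-r}$. Equality occurs in every degree on the round sphere.
\end{corollary}

\begin{proof}
We have to show that $s+\epsilon\geq|r|+|\tau|$. This follows from $s\geq m+|\tau|$ and $m\geq|r|$, because $\epsilon=-1$ occurs only for long multiplets with $m\geq|r|+1$. Equality requires a short multiplet with $\epsilon=0$ and $m=|r|$. For $r=m$ the coexact vector in question is $u$.

On $S^{2n+1}$, the contraction of $dz_0\wedge\dots\wedge dz_k$ with $\sum z_l\,\partial/\partial z_l$ lies in $V_1^k$ by Remark \ref{KR}. The case $r<0$ follows because \eqref{table} is symmetric in $r$.
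\end{proof}

There is also a Lefschetz property for the whole spectrum.

\begin{corollary}
Let $Q$ be compact and $0\leq p\leq n-1$. If $\lambda$ is an eigenvalue of $\Delta$ on coexact $p$-forms, then $\lambda+4(n-p-1)$ is an eigenvalue on coexact $(p+2)$-forms, with at least the same multiplicity.
\end{corollary}

\begin{proof}
For $r=n-p\geq1$, the list $I_j(m,r)$ is contained in $I_j(m,r-2)$.
\end{proof}

\begin{remark}
The theorem shows how the Laplacian fits into a superalgebra. On exact $(n-r+1)$-forms put $N=\sqrt{\Delta+r^2}$. Both $L$ and $\gamma=i(\db-\partial)$ preserve exact forms, and $[N,L]=0$ by Lemma \ref{shift}. On a multiplet, $N=s$ in degrees of one parity and $N=s\pm1$ in the others. Therefore $\gamma=\gamma_++\gamma_-$ with $[N,\gamma_\pm]=\pm\gamma_\pm$. The identity $\gamma^2=-2i\tau L$ then gives
\[
\gamma_\pm^2=0,\qquad\{\gamma_+,\gamma_-\}=-2i\tau L .
\]
These are the relations satisfied by $\partial$, $\db$ and $L$, with $iN$ in the role of the Weil operator.
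\end{remark}

\section{Hodge theory on Vaisman manifolds}\label{sec:vai}

Let $X$ be a complete Vaisman manifold of complex dimension $n+1$. Denote its Dolbeault differential by $\db_X$, and put $\Delta_{\db}=\{\db_X,\db_X^*\}$. Let $\mathcal K$ be the graded Hilbert space with the following summands.
\begin{enumerate}
\item[(a)] For all $k,j,r$ and each entry $\epsilon$ of $I_j(n-k,r)$: four copies of $V_j^k$, in degrees $n-r$, $n-r+1$, $n-r+1$, $n-r+2$.
\item[(b)] For each $k$: four copies of $V_0^k$, in degrees $k$, $k+1$, $2n+1-k$, $2n+2-k$.
\end{enumerate}

\begin{theorem}\label{vaisman}
There are two degree-preserving unitary isomorphisms from $\mathcal K$ to the space of $L^2$-forms on $X$, both commuting with $\tau$ and $\sigma$. The first diagonalizes $\Delta$ and the second diagonalizes $\Delta_{\db}$. On the summands (a),
\[
\Delta=(S+\epsilon)^2-r^2+\sigma^2,\qquad 2\Delta_{\db}=(S+\epsilon)^2-r^2-2r\tau+\sigma^2 .
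\]
On the summands (b), both $\Delta$ and $2\Delta_{\db}$ equal $\sigma^2$.
\end{theorem}

\begin{proof}
{\bf Step 1.} The space of forms is $\Omega\oplus\theta\wedge\Omega$. By \eqref{d}, $d=D_0+i\sigma\,\theta\wedge$. Since $\theta\wedge$ anticommutes with $D_0$ and $D_0^*$, we have $\Delta=\Delta_0+\sigma^2$ on both summands.

\medskip\noindent{\bf Step 2.} The unit form $\zeta=(\theta+i\eta)/\sqrt2$ has type $(1,0)$. Let $\iota_\zeta$ be the adjoint of $\zeta\wedge$. The $(0,1)$-part of \eqref{d} is given by
\[
\sqrt2\,\db_X=\sqrt2\,\db+2iL\iota_\zeta+(i\sigma-\tau)\,\bar\zeta\wedge .
\]
Let $\Phi$ be the unitary automorphism of the exterior algebra which fixes horizontal forms and sends $\eta$ to $-i\zeta$ and $\theta$ to $\bar\zeta$. Then $\Phi\iota\Phi^{-1}=i\iota_\zeta$, and hence
\begin{gather*}
\Phi^{-1}\sqrt2\,\db_X\,\Phi=D_1+(i\sigma-\tau)\,\theta\wedge,\\
\Phi^{-1}\,2\Delta_{\db}\,\Phi=\Delta_1+\tau^2+\sigma^2 .
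\end{gather*}

\medskip\noindent{\bf Step 3.} Apply Propositions \ref{integral} and \ref{eig} with $h=0$ and with $h=1$, as in the proof of Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{dolb}
There are a degree-preserving unitary operator $U$, commuting with $\tau$ and $\sigma$, and a self-adjoint operator $R$, commuting with $\Delta,\tau,\sigma$ and with spectrum in $\{-n,\dots,n\}$, such that
\[
2\Delta_{\db}=U(\Delta-2R\tau)U^{-1}.
\]
In particular, $\Delta$ and $2\Delta_{\db}$ are unitarily equivalent on Reeb-invariant forms of each degree. The $L^2$ harmonic forms are
\[
\ker\Delta=\mathcal H\oplus\theta\wedge\mathcal H,\qquad \ker\Delta_{\db}=\Phi(\ker\Delta),
\]
where $\mathcal H=\bigoplus_k\big(\mathcal H^k\oplus\eta\wedge\omega^{n-k}\wedge\mathcal H^k\big)$ and $\mathcal H^k=V_0^k\cap\ker\sigma$.
\end{corollary}

\begin{proof}
Let $U$ be the composition of the inverse of the first isomorphism with the second. Put $R=r$ on the summands (a) and $R=0$ on the summands (b).

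The kernel of $\Delta_1+\tau^2+\sigma^2$ lies in $\ker\tau\cap\ker\sigma$. There the numbers \eqref{value} do not depend on $h$, and are positive. So for both Laplacians only the vectors $u$ and $eL^mu$ of harmonic multiplets with $\sigma=0$ contribute to the kernel.
\end{proof}

For compact $X$, the description of the two kernels is the theorem of Kashiwada and Sato reproved in \cite{OV}, together with that of Tsukada \cite{Ts}.

\section{Analytic torsion of Sasakian manifolds}\label{sec:tor}

In this section $Q$ is a compact Sasakian manifold and $b_k=\dim H^k(Q,E)$. By Theorem \ref{main}, $b_k=\dim V_0^k$ for $k\leq n$.

\subsection{An exact trace formula}

Let $\mathcal N_r$ be the list of the numbers $\sqrt{\lambda+r^2}$, where $\lambda$ runs through the eigenvalues of $\Delta$ on coexact $(n-r)$-forms.

\begin{theorem}\label{trace}
Let $f$ be a function on $(0,\infty)$ with $f(t)=O(t^{-2n-2})$ at infinity. Then
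\[
\sum_{r=-n}^n(-1)^{n-r}\sum_{N\in\mathcal N_r}f(N+r)=\sum_{k=0}^n(-1)^k\Big(\Tr_{V_1^k}f(|\tau|)-b_k\sum_{l=1}^{n-k}f(2l)\Big).
\]
\end{theorem}

\begin{proof}
The sums converge absolutely by Weyl's law, so we may sum over one multiplet at a time. Up to the common sign $(-1)^k$, an entry $0$ of \eqref{table} contributes $f(s+r)$, and an entry $\pm1$ contributes $-f(s+r\pm1)$.

In a long multiplet all terms cancel. In a short one only $f(s-m)=f(|\tau|)$ survives. A harmonic one gives $-f(2)-f(4)-\dots-f(2m)$.
\end{proof}

\subsection{Contact torsion and Ray--Singer torsion}

We use the conventions of \cite{Ki1}. The contact form there is $2\eta$ and the metric is $4g$. Adjoints $A^\dagger$ for this metric equal $\frac14A^*$ when $A$ has degree one.

In degrees $k\leq n$, the {\bf Rumin complex} consists of the spaces $\E^k$ of primitive horizontal forms. Write $\delta=\partial+\db$ and let $\Pi$ be the projection to primitive forms. The differentials are
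\[
d_\E=(n-k)^{-1/2}\,\Pi\delta\ \text{ on }\E^k\ (k<n),\qquad D_\E=e\big(i\tau+\tfrac12\delta L^{-1}\delta\big)\ \text{ on }\E^n .
\]
The Rumin Laplacian is $\Delta_\E=(d_\E d_\E^\dagger)^2+(d_\E^\dagger d_\E)^2$. In degree $n$ the last term is replaced by $D_\E^\dagger D_\E$. Taking zeta functions over the non-zero eigenvalues, put
\[
\kappa_\E=\sum_{k=0}^n(-1)^{k+1}(n+1-k)\,\zeta(\Delta_\E^k),\qquad \kappa_{RS}=\sum_{p=0}^{2n+1}(-1)^pp\,\zeta(\Delta_{4g}^p).
\]
These series converge in a right half-plane and continue meromorphically, without a pole at $0$ (see \cite{Ki1}). The {\bf contact torsion} and the {\bf Ray--Singer torsion} are defined by $2\log T_\E=\kappa_\E'(0)$ and $2\log T_{RS}=\kappa_{RS}'(0)$.

\begin{theorem}\label{torsion}
For every compact Sasakian manifold of dimension $2n+1$ and every flat unitary bundle,
\[
T_\E=T_{RS}\prod_{k=0}^n\big((n-k)!\big)^{(-1)^kb_k}.
\]
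\end{theorem}

\begin{proof}
{\bf Step 1.} We claim that
\begin{equation}\label{kE}
\kappa_\E(z/2)=-\sum_{k=0}^n(-1)^k\Tr_{V_1^k}|\tau/2|^{-z}.
\end{equation}
This cancellation is due to Kitaoka \cite{Ki2} and Rumin \cite{Ru}. We check it in the generality needed here.

The operator $\Delta_\E$ preserves the primitive horizontal part of each multiplet. If $m=0$, then $D_\E u=i\tau eu$ and $\Delta_\E u=(\tau/2)^2u$. Let $m\geq1$ and $\nu=(a+b)/4m$. Then $d_\E^\dagger d_\E u=\nu u$, so $\Delta_\E=\nu^2$ on $u$ and on $\delta u$. For a short multiplet $\nu=|\tau|/2$, and for a harmonic one $\nu=0$.

A long multiplet also contains $v=b\,\partial u-a\,\db u$. This vector is orthogonal to $\delta u$, so $d_\E^\dagger v=0$. Moreover,
\[
\|v\|^2=ab(a+b),\qquad\delta v=-(a+b)\,\partial\db u-2i\tau bLu .
\]
If $m\geq2$, then $\Pi\delta v=-(a+b)w$, and \eqref{w} gives $d_\E^\dagger d_\E v=\nu v$. Hence $\Delta_\E=\nu^2$ on $v$ and on $w$. If $m=1$, then $w=0$ and $\delta v=-2iab\,Lu$. In this case $D_\E v=ie(\tau v-ab\,\delta u)$, and
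\[
D_\E^\dagger D_\E v=\tfrac14(\tau^2+ab)\,v=\nu^2v .
\]

Thus $\Delta_\E$ is a scalar on the primitive horizontal part of each multiplet. Up to the sign $(-1)^{k+1}$, this scalar enters $\kappa_\E$ with the coefficient $(m+1)-2m+(m-1)=0$ if the multiplet is long. The coefficient is $(m+1)-m=1$ if it is short. This proves \eqref{kE}.

\medskip\noindent{\bf Step 2.} Let $\zeta_r(z)=\sum\lambda^{-z}$, summed over the eigenvalues of $\Delta$ on coexact $(n-r)$-forms. Then
\[
\kappa_{RS}(z/2)=-2^z\sum_r(-1)^{n-r}\zeta_r(z/2).
\]
Each $\zeta_r$ is an alternating sum of zeta functions of Hodge Laplacians on a closed manifold of odd dimension. Therefore it has no poles at the integers.

For $N=\sqrt{\lambda+r^2}$ we have $N\pm r=\sqrt\lambda\,e^{\pm\psi}$, where $\sinh\psi=r/\sqrt\lambda$. Also $\mathcal N_r=\mathcal N_{-r}$. So the left side of the trace formula for $f(t)=(t/2)^{-z}$ equals
\[
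F(z)=2^z\sum_r(-1)^{n-r}\sum_\lambda\lambda^{-z/2}\cosh(z\psi).
\]
The function $\cosh(z\psi)-1$ is even in $r/\sqrt\lambda$ and divisible by $z^2$. Hence there are polynomials $p_l$ such that
\[
\cosh(z\psi)-1=z^2\Big(\sum_{l=1}^np_l(z)\,r^{2l}\lambda^{-l}+O(\lambda^{-n-1})\Big),
\]
locally uniformly in $z$. After summation over $\lambda$, the remainder is holomorphic for $\operatorname{Re}z>-1$, by Weyl's law. The other terms give the functions $\zeta_r(z/2+l)$, which are regular at $z=0$. Therefore $F(z)=-\kappa_{RS}(z/2)+O(z^2)$ near $z=0$.

\medskip\noindent{\bf Step 3.} Theorem \ref{trace} and \eqref{kE} now give
\[
\kappa_{RS}(z/2)=\kappa_\E(z/2)+\sum_{k=0}^n(-1)^kb_k\sum_{l=1}^{n-k}l^{-z}+O(z^2).
\]
Differentiating at $z=0$ finishes the proof.
\end{proof}

\subsection{Isolated closed Reeb orbits}

We end with a class of irregular Sasakian manifolds on which everything can be evaluated. It includes the weighted spheres with rationally independent weights.

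\begin{theorem}
Let $E$ be the trivial line bundle. Suppose that the Reeb flow has finitely many closed orbits, with minimal periods $\ell_1,\dots,\ell_\nu$. Then
\[
\sum_k(-1)^k\Tr_{V_1^k}f(|\tau|)=2\sum_{j=1}^\nu\sum_{l\geq1}f(2\pi l/\ell_j).
\]
Consequently, the spectra of $\Delta$ on forms determine the periods, and
\[
T_\E=\prod_{j=1}^\nu2\ell_j,\qquad T_{RS}=\prod_{j=1}^\nu2\ell_j\cdot\prod_{k=0}^n\big((n-k)!\big)^{-(-1)^kb_k}.
\]
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $\chi(q)$ be the Euler characteristic of the finite-dimensional space of horizontal forms with $\bb=0$ and $\tau=q$. By Claim \ref{dims}, the Euler characteristic of $M_H$ is $0$ for a long multiplet and $(-1)^k$ for a short one. So the left side of the first formula is $\sum_{q\neq0}\chi(q)f(|q|)$.

The operator $2\bb+\tau^2$ is elliptic on horizontal forms. Let $\phi_t$ be the Reeb flow. The McKean--Singer cancellation gives, for $\alpha>0$,
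\[
\operatorname{Str}\big(\phi_t^*\,e^{-\alpha(2\bb+\tau^2)}\big)=\sum_q\chi(q)\,e^{itq-\alpha q^2}.
\]

\medskip\noindent{\bf Step 2.} No iterated Poincar\'e map $A$ of a closed orbit has the eigenvalue $1$. Otherwise an isometry $\phi_t$ would fix a horizontal geodesic pointwise, and there would be infinitely many closed orbits. Hence $(t,p)\mapsto(\phi_tp,p)$ is transverse to the diagonal for $t\neq0$.

As $\alpha\to0$, the heat kernel tends to the delta function of the diagonal. By transversality, the left side above tends on $\R\setminus\{0\}$ to the flat trace of $\phi_t^*$. By Guillemin's formula \cite{Gu}, this is a sum of point masses at the times $l\ell_j$, $l\neq0$, with weights $\ell_j\det(1-A)/|\det(1-A)|$. Each weight equals $\ell_j$, because $A$ is unitary.

By Poisson summation, the tempered measure
\[
\sum_q\chi(q)\,\delta_q-\sum_j\sum_{l\in\Z}\delta_{2\pi l/\ell_j}
\]
has Fourier transform supported at $0$. It is therefore a polynomial. Being purely atomic, it is zero. This proves the first formula.

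\medskip\noindent{\bf Step 3.} By Theorem \ref{trace}, the spectra of $\Delta$ determine the list of the numbers $2\pi l/\ell_j$, $l\geq1$. Its least element gives the longest period. Removing the corresponding progression and repeating, we recover all the periods.

By \eqref{kE}, $\kappa_\E(z/2)=-2\zeta(z)\sum_j(\ell_j/\pi)^z$, where $\zeta$ is the Riemann zeta function. Since $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$, we get the value of $T_\E$. Theorem \ref{torsion} then gives $T_{RS}$.
\end{proof}

{\small
\begin{thebibliography}{MPR}

\bibitem[AQ]{AQ} P. Albin, H. Quan, \emph{Sub-Riemannian limit of the differential form heat kernels of contact manifolds}, arXiv:1912.02326.

\bibitem[BG]{BG} C. Boyer, K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.

\bibitem[ES]{ES} R. Eager, J. Schmude, \emph{Superconformal indices and M2-branes}, arXiv:1305.3547.

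\bibitem[EST]{EST} R. Eager, J. Schmude, Y. Tachikawa, \emph{Superconformal indices, Sasaki--Einstein manifolds, and cyclic homologies}, arXiv:1207.0573.

\bibitem[Gu]{Gu} V. Guillemin, \emph{Lectures on spectral theory of elliptic operators}, Duke Math. J. 44 (1977), 485--517.

\bibitem[HRW]{HRW} G. Habib, K. Richardson, R. Wolak, \emph{Laplace and Dolbeault operators on Sasakian manifolds}, arXiv:2608.27569.

\bibitem[He]{He} N. Henningsen, \emph{Analytic torsion for symmetric contact manifolds}, arXiv:2609.13952.

\bibitem[Ka]{Ka} T. Kashiwada, \emph{On V-harmonic forms in compact locally conformal K\"ahler manifolds with the parallel Lee form}, Kodai Math. J. 3 (1980), 70--82.

\bibitem[Ki1]{Ki1} A. Kitaoka, \emph{Ray--Singer torsion and the Rumin Laplacian on lens spaces}, SIGMA 18 (2022), 091; arXiv:2009.03276.

\bibitem[Ki2]{Ki2} A. Kitaoka, \emph{Harmonic forms and the Rumin complex on Sasakian manifolds}, arXiv:2204.03446.

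\bibitem[MPR]{MPR} D. M\"uller, M. Peloso, F. Ricci, \emph{Analysis of the Hodge Laplacian on the Heisenberg group}, Mem. Amer. Math. Soc. 233 (2015); arXiv:1206.4540.

\bibitem[OV]{OV} L. Ornea, M. Verbitsky, \emph{Supersymmetry and Hodge theory on Sasakian and Vaisman manifolds}, arXiv:1910.01621.

\bibitem[OV2]{OV2} L. Ornea, M. Verbitsky, \emph{Principles of locally conformally K\"ahler geometry}, arXiv:2208.07188.

\bibitem[Ru]{Ru} M. Rumin, \emph{Topological and dynamical aspects of some spectral invariants of contact manifolds with circle action}, arXiv:2409.11787.

\bibitem[RS]{RS} M. Rumin, N. Seshadri, \emph{Analytic torsions on contact manifolds}, arXiv:0802.0123.

\bibitem[Sc]{Sc} J. Schmude, \emph{Laplace operators on Sasaki--Einstein manifolds}, arXiv:1308.1027.

\bibitem[Ta]{Ta} S. Tachibana, \emph{On harmonic tensors in compact Sasakian spaces}, T\^ohoku Math. J. 17 (1965), 271--284.

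\bibitem[Ts]{Ts} K. Tsukada, \emph{Holomorphic forms and holomorphic vector fields on compact generalized Hopf manifolds}, Compositio Math. 93 (1994), 1--22.

\end{thebibliography}
}

\end{document}
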